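# Sharp rates for entropy estimation at every smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating the entropy of a density on $[0,1]^d$, not assumed bounded away from zero, over Lipschitz balls of every smoothness $s>0$ and every norm index $1\le p\le\infty$. The rate was previously known for $s\le2$ and $2\le p<\infty$. For $p<\infty$ it is $(n\ln n)^{-s/(s+d)}+n^{-1/2}$. For Hölder balls ($p=\infty$) it is $n^{-s/(s+d)}(\ln n)^{-(s+2d)/(s+d)}+n^{-1/2}$, which disproves a conjecture of Jiao, Gao and Han. Our estimators need no boundary condition and adapt to the smoothness and the radius without loss in rate.

## 1. Previous and new results

We observe $n$ independent samples from a density $f$ on $\Omega=[0,1]^d$ and estimate $H(f)=-\int f\ln f$. Following Han, Jiao, Weissman and Wu [1], let $\mathrm{Lip}_{s,p,d}(L)$ be the set of densities supported in $\Omega$ with
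$$\|f\|_p+\sup_{t>0}t^{-s}\omega_{\lceil s\rceil}(f,t)_p\le L,$$
where the modulus of smoothness is taken over $\mathbb R^d$. Let $R_n$ be the minimax root mean squared error over this class. Put
$$\Psi_p=\begin{cases}(n\ln n)^{-\frac{s}{s+d}}L^{\frac d{s+d}}+n^{-1/2}\ln L,&1\le p<\infty,\\[3pt] n^{-\frac s{s+d}}(\ln n)^{-\frac{s+2d}{s+d}}L^{\frac d{s+d}}+n^{-1/2}\ln L,&p=\infty.\end{cases}$$

### Best previous results

**Lower bound** ([1], Theorem 7 of the arXiv version). For all $s>0$ and $1\le p\le\infty$ there are $L_0\ge2$ and $c>0$, depending on $s,p,d$, such that
$$R_n\ge c\Psi_p\qquad\text{whenever }L_0\le L\le(n\ln n)^{s/d}.\tag{1}$$

**Upper bounds.** The main theorem of [1] matches (1) for $0<s\le2$ and $2\le p<\infty$. Its method needs nonnegative kernels, and [1, §4.2] leaves $s>2$ open. For $s>2$ and $d\ge3$, the upper bound inherited from $s=2$ misses (1) by a power of $n$.

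For Hölder balls a logarithmic gap remained even when $s\le2$. Jiao, Gao and Han [2, §3] conjectured that the true rate there is $(n\ln n)^{-s/(s+d)}+n^{-1/2}$. They also showed that the nearest neighbour estimator adapts to $s\le2$ up to logarithmic factors.

Other results that exploit higher smoothness assume more about $f$, such as a positive lower bound [3] or control of its derivatives relative to its value [4].

### New results

Fix an integer $r\ge1$, and let $\mathcal P$ be the space of polynomials of total degree less than $r$. Let $E_j$ be the orthogonal projection onto functions that belong to $\mathcal P$ on each dyadic cube of side $2^{-j}$. Its kernel $E_j(x,y)$ is $O(2^{jd})$ and vanishes unless $x,y$ lie in the same cube. Define
$$\mathcal A^s_p(L)=\{f\text{ a density on }\Omega:\ \|f-E_jf\|_p\le L2^{-js}\text{ for all }j\ge0\}.$$

**Theorem.** Fix $d$, $r$, $s_0\in(0,r]$ and $p\in\{1,\infty\}$. There are constants $C,n_0$ and estimators $\hat H_n$, depending only on these parameters, such that
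$$\sup_{f\in\mathcal A_p^s(L)}\big(\mathbb E_f(\hat H_n-H(f))^2\big)^{1/2}\le C\Psi_p$$
for all $n\ge n_0$, $s\in[s_0,r]$ and $2\le L\le n^{2s/d}$.

Whitney's inequality (see [5]) gives $\|f-E_jf\|_p\le C\omega_m(f,2^{-j})_{L^p(\Omega)}$ for $m\le r$. Hence, for $s\le r$,
$$\mathrm{Lip}_{s,p,d}(L)\subset\mathcal A_p^s(CL)\subset\mathcal A_1^s(CL).$$
The same inclusions hold for Hölder balls and, if $s<r$, for balls of $B^s_{p,\infty}(\Omega)$, with no boundary condition. Combining the theorem with (1) gives the following. (For $n<n_0$ the estimator $0$ suffices, by (9) below.)

**Corollary.** For all $d\ge1$, $s>0$, $1\le p\le\infty$ and $L_0\le L\le(n\ln n)^{s/d}$,
$$R_n\asymp\Psi_p,$$
with constants depending only on $s,p,d$.

The new cases are $s>2$, $p<2$ and $p=\infty$. The conjecture of [2] fails whenever $s<d$. For fixed $L\ge L_0$, the rate $n^{-1/2}$ is attainable exactly when $s\ge d$; this was shown in [1] only for $d\le2$.

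### Method and notation

We cut $\Omega$ into cells and estimate each cell's contribution with bias $O(1/(n\ln n))$ on average. As in [1, 6, 7], we do this by approximating the target by a functional that has an unbiased estimator. The approximating functionals are new.

For $p<\infty$, the functional is the expected output of an imagined randomized algorithm that fits a polynomial model more accurately than the data allow. Its basic step is a continuous-time analogue of the quantum tests of Belovs [8] and Kothari and O'Donnell [9]. The estimator itself is classical. For $p=\infty$, we use a truncated multiscale expansion of $f(x)$ itself. We make no claim of computational efficiency.

Throughout, $k=\ln n$ and $n$ is large. Constants, including those in $\lesssim$, depend only on $d,r,s_0$ unless indicated. Fix $q\in(1,2]$ with $d(1-1/q)\le s_0/2$.

An *intensity* is a nonnegative $\lambda\in L^1(\Omega)$. Write
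$$\lambda(g)=\int g\lambda,\qquad h(\lambda,\mu)=\|\sqrt\lambda-\sqrt\mu\|_2,\qquad\varphi(a,b)=a\ln(a/b)-a+b.$$
Note that $h^2(\lambda,\mu)\le\|\lambda-\mu\|_1$.

In Sections 2–5, $\Pi_1,\Pi_2,\Pi_3$ are independent Poisson processes on $\Omega$ with intensity $\lambda$, and $N=\int\lambda\le n$. The sum $\Pi_i(g)=\sum_{x\in\Pi_i}g(x)$ has mean $\lambda(g)$ and variance $\lambda(g^2)$. The symbols $\mathbb E_1$ and $\mathrm{Var}_1$ denote conditioning on $\Pi_1$.

## 2. A polynomial model

Let
$$\mathcal M=\{\sqrt U:\ U\text{ a polynomial of degree}\le2r,\ U\ge0\text{ on }\Omega\}.$$
This cone contains $|P|$ for every $P\in\mathcal P$. For $P\in\mathcal M$ put $\bar P=P/\int P$, with $\bar0=1$. Let $P_I$ be the mean of $P$ on a cube $I$, and let $B(P,R)=\{Q\in\mathcal M:h(P,Q)\le R\}$.

**Lemma 1.** Let $\alpha=1/(2r)$.

(a) For $P\in\mathcal M\setminus\{0\}$ and a dyadic cube $I$,
$$\sup_IP\lesssim P_I,\qquad\int_I(P/P_I)^{-\alpha}\lesssim|I|.$$
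If $I'$ is the parent of $I$, then $P_{I'}\asymp P_I$. Also $\|\ln\bar P\|_t\le C_t$ for every $t<\infty$.

(b) For $0<\delta\le R$, a $\delta$-separated subset of $B(P,R)$ has at most $(CR/\delta)^C$ elements.

(c) For probability densities $u,v\in\mathcal M$,
$$\int u\ln(u/v)+\int u\ln^2(u/v)\lesssim h^2(u,v).$$

*Proof.* (a) The Remez inequality of Brudnyi and Ganzburg [10] states that $\sup_I|U|\le(4d|I|/|A|)^{\deg U}\sup_A|U|$ for measurable $A\subset I$ of positive measure. It gives $\sup_{I'}P\lesssim\sup_IP$ and
$$|\{x\in I:P(x)\le t\sup\nolimits_IP\}|\le4d\,t^{1/r}|I|.$$
All the claims follow from these two bounds.

(b) Let $\mathcal B$ be the convex hull of $\{Q^2:Q\in B(P,R)\}$. It is bounded by (a), and its dimension $D$ is $O(1)$. By Carathéodory's theorem, each $U\in\mathcal B$ is a convex combination of $D+1$ such squares $Q_i^2$. Pointwise, $|U^{1/4}-\sqrt P|\le\max_i|\sqrt{Q_i}-\sqrt P|$, so $h(\sqrt U,P)\le\sqrt{D+1}\,R$.

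Minkowski's inequality in $L^4$ of a two-point space gives
$$|((1-t)U+tV)^{1/4}-U^{1/4}|\le t^{1/4}|V^{1/4}-U^{1/4}|.$$
Take $t=c(\delta/R)^4$ with $c$ small. As $Q$ runs through a $\delta$-separated subset of $B(P,R)$, the sets $(1-t)Q^2+t\mathcal B$ are then disjoint subsets of $\mathcal B$. Comparing volumes, there are at most $t^{-D}$ of them.

(c) The left side equals $\int W$, where $W=\varphi(u,v)+u\ln^2(u/v)$. Consider the maximal dyadic cubes $I$ with $u_I>4v_I$. Outside their union, $u\le4v$ almost everywhere, and there $W\lesssim(\sqrt u-\sqrt v)^2$.

Each maximal cube $I$ is a proper subcube of $\Omega$, and (a) applied to its parent gives $u_I\asymp v_I$. Thus $\ln(u/v)=\ln(u/u_I)-\ln(v/v_I)+O(1)$ on $I$. By (a),
$$\int_IW\lesssim|I|u_I\le4|I|(\sqrt{u_I}-\sqrt{v_I})^2\le4\int_I(\sqrt u-\sqrt v)^2.$$
Summing over $I$ proves (c). ∎

The next lemma is the usual Le Cam–Birgé construction [11].

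**Lemma 2 (pilot estimate).** There is an estimator $\hat P=\hat P(\Pi_1)$, with values in a finite subset of $\mathcal M$, such that with probability at least $1-n^{-10}$,
$$h^2(\hat P,\lambda)\lesssim k+\inf_{P\in\mathcal M}h^2(P,\lambda).\tag{2}$$

*Proof.* Since $h(0,\lambda)\le\sqrt n$, the infimum may be restricted to $B(0,2\sqrt n)$. Let $\mathcal N$ be a maximal $1$-separated subset of this ball. Then $|\mathcal N|\le n^C$. For $P,Q\in\mathcal N$ put
$$\psi=\frac{P-Q}{P+Q},\qquad\Delta=\int\psi^2(P+Q)\ge h^2(P,Q),\qquad\Theta(P,Q)=\Pi_1(\psi)-\tfrac12\int\psi(P+Q),$$
with $0/0=0$. Let $\hat P$ minimize $\mathrm{rad}(P)=\max\{h(P,Q):Q\in\mathcal N,\ \Theta(P,Q)\le0\}$. Since $\Theta$ is antisymmetric, $h(\hat P,P)\le\mathrm{rad}(P)$ for all $P\in\mathcal N$.

Let $P\in\mathcal N$ be nearest to $\lambda$, at distance $e$. Suppose $h(P,Q)>10e$. Writing $\lambda-P=2\sqrt P(\sqrt\lambda-\sqrt P)+(\sqrt\lambda-\sqrt P)^2$ gives
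$$\mathbb E\,\Theta(P,Q)\ge\Delta/2-2e\sqrt\Delta-e^2\ge\Delta/4,\qquad\lambda(\psi^2)\le2\Delta+2e^2\le3\Delta.$$
As $|\psi|\le1$, Bernstein's inequality gives $\mathbb P(\Theta(P,Q)\le0)\le\exp(-\Delta/100)$. By a union bound, $\mathrm{rad}(P)\le\max(10e,C\sqrt k)$ with the required probability. ∎

## 3. Unbiased estimation of entire functionals

Call $F$ *admissible* if $F(\lambda)=\Phi(\lambda(g_1),\dots,\lambda(g_l))$, where the $g_a$ are bounded real functions and $\Phi$ is entire, of exponential type, and real on $\mathbb R^l$. Its derivatives are
$$\nabla^mF(\lambda)(x_1,\dots,x_m)=\sum_{a_1,\dots,a_m}(\partial_{a_1}\cdots\partial_{a_m}\Phi)\,g_{a_1}(x_1)\cdots g_{a_m}(x_m).$$
Say that $F$ has *size $(B,t)$ at $\lambda$* if
$$\|\nabla^mF(\lambda)\|_{L^2(\lambda^{\otimes m})}\le Bt^m\qquad\text{for all }m\ge0.$$
If two functionals have sizes $(B,t)$ and $(B',t')$, their sum has size $(B+B',\max(t,t'))$. By Leibniz's rule, their product has size $(BB',t+t')$.

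**Lemma 3.** For admissible $F$ and a Poisson process $\Pi$ of intensity $\lambda$, define
$$\hat F(\Pi)=\sum_{A\subset\Pi}\nabla^{|A|}F(0)(A).$$
Then $\mathbb E\hat F=F(\lambda)$. If $F$ has size $(B,t)$ at $\lambda$, then $\mathbb E\hat F^2\le B^2e^{t^2}$.

*Proof.* Cauchy's estimates give $\|\nabla^mF(0)\|_\infty\le C_F^{m+1}$. Hence $|\hat F|\le C_F(1+C_F)^{|\Pi|}$, which is square integrable.

Let $D_xZ(\Pi)=Z(\Pi\cup\{x\})-Z(\Pi)$. Then
$$D_{x_1}\cdots D_{x_m}\hat F=\sum_{A\subset\Pi}\nabla^{m+|A|}F(0)(x_1,\dots,x_m,A).$$
By the factorial moment formula and Taylor's theorem, its expectation is
$$\sum_{i\ge0}\frac1{i!}\int\nabla^{m+i}F(0)(x,y)\,\lambda^{\otimes i}(dy)=\nabla^mF(\lambda)(x).$$
The case $m=0$ gives unbiasedness. The Fock space identity [12, Theorem 1.1] states that for square integrable $Z$,
$$\mathbb EZ^2=\sum_{m\ge0}\frac1{m!}\|\mathbb E D_{x_1}\cdots D_{x_m}Z\|^2_{L^2(\lambda^{\otimes m})}.$$
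Taking $Z=\hat F$ gives the second claim. ∎

## 4. One cell under average smoothness

We first construct a "coin" whose probability of heads is an admissible functional of $\lambda$ and separates two given intensities.

**Lemma 4.** For distinct $P,Q\in\mathcal M$ there is an admissible $G$ such that, for all intensities $\lambda,\mu$:

1. $0\le G(\lambda)\le1$, and both $G$ and $1-G$ have size $(1,8/h(P,Q))$ at $\lambda$;
2. $|G(\lambda)-G(\mu)|\le4h(\lambda,\mu)/h(P,Q)$;
3. $G(P)-G(Q)\ge1/48$.

*Proof.* For disjoint cubes $I_1,\dots,I_l$, write $z^\lambda_a=\int_{I_a}\lambda$. Since $P,Q$ are continuous, we can choose the cubes so that $z_a^P\ne z_a^Q$ for all $a$ and
$$\rho^2:=\sum_a(z^P_a+z^Q_a)\psi_a^2\ge\tfrac14h^2(P,Q),\qquad\text{where }\psi_a=\frac{z_a^P-z_a^Q}{z_a^P+z_a^Q}.$$
For a real number $\beta$ chosen below, consider the matrix, indexed by $0,\dots,l$,
$$A(x,y)=\begin{pmatrix}\beta&x^{\mathsf T}\\y&\mathrm{diag}(\rho/\psi_a)\end{pmatrix}.$$
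The $(0,0)$ entry of each power of $A(x,y)$ depends on $x,y$ only through the products $z_a=x_ay_a$. So we may define
$$u_t(z)=(e^{itA(x,y)})_{00}.$$
Taking $x=(1,\dots,1)$ shows that $u_t$ is entire of exponential type, and that $u_{-t}=\overline{u_t}$ on $\mathbb R^l$.

For $z\ge0$, use instead the real symmetric matrix $A_z=A(\sqrt z,\sqrt z)$. Unitarity gives $|u_t(z)|\le1$. For $t\ge0$, Duhamel's formula gives
$$|u_t(z^\lambda)-u_t(z^\mu)|\le t\big|\sqrt{z^\lambda}-\sqrt{z^\mu}\big|\le t\,h(\lambda,\mu).\tag{3}$$

*Size.* Let $z=z^\lambda$, and view $\xi\in\mathbb C^l$ as a vector whose zeroth coordinate is $0$. With coordinatewise products,
$$u_t(z+\sqrt z\,\xi)=(e^{it(A_z+\xi e_0^{\mathsf T})})_{00}.$$
By the Dyson expansion, the part of degree $m$ in $\xi$ is
$$i^m\int_{t_0+\dots+t_m=t,\ t_j\ge0}u_{t_0}(z)\prod_{j=1}^m\big(e_0^{\mathsf T}e^{it_jA_z}\xi\big)\,dt_1\cdots dt_m.$$
Each linear form in the product has Euclidean norm at most $1$, and the simplex has volume $t^m/m!$. So the tensor of $m$th derivatives in $\xi$ at $0$ has Euclidean norm at most $t^m$. Because the cubes are disjoint, this norm equals the $L^2(\lambda^{\otimes m})$ norm of the $m$th derivative of $\lambda\mapsto u_t(z^\lambda)$.

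*Separation.* The Schur complement formula gives
$$\int_0^\infty\rho e^{-\rho t}u_t(z)\,dt=\rho\big((\rho-iA_z)^{-1}\big)_{00}=\frac1{W(z)},$$
where
$$W(z)=1-\frac{i\beta}\rho+\frac1{\rho^2}\sum_az_a\frac{\psi_a^2+i\psi_a}{1+\psi_a^2}.$$
Choose $\beta$ so that $W(z^P)$ is real. Then $1\le W(z^P)\le2$.

The difference $W(z^P)-W(z^Q)$ is a convex combination of the numbers $(\psi_a+i)/(1+\psi_a^2)$. Each has modulus at most $1$ and imaginary part at least $1/2$. Hence $|W(z^Q)|\le3$ and
$$|1/W(z^P)-1/W(z^Q)|\ge1/12.$$
The range $t>4/\rho$ contributes at most $2e^{-4}<1/24$ to this difference. So some $t\le4/\rho\le8/h(P,Q)$ satisfies $|u_t(z^P)-u_t(z^Q)|\ge1/24$. For this $t$, set
$$G(\lambda)=\tfrac12+\tfrac14\big(e^{i\theta}u_t(z^\lambda)+e^{-i\theta}u_{-t}(z^\lambda)\big).$$
A suitable phase $\theta$ gives claim 3. The size bound gives claim 1, and (3) gives claim 2. ∎

Tossing such coins would reduce the pilot's squared Hellinger error from $k$ to $1/k$.

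**Lemma 5.** Fix a constant $R\ge1$. For each $\hat P\in\mathcal M$ there are elements $Q_\omega\in\mathcal M$ and admissible functionals $\pi_\omega$, indexed by a set of cardinality at most $e^{C(\ln k)^2}$, with these properties.

1. $h^2(Q_\omega,\hat P)\lesssim k$ for all $\omega$.
2. For every intensity $\lambda$, $(\pi_\omega(\lambda))_\omega$ is a probability vector, and each $\pi_\omega$ has size $(1,\sqrt{k/8})$ at $\lambda$.
3. If $P\in\mathcal M$, $h^2(P,\lambda)\le\eta$ and $h^2(P,\hat P)\le R(k+\eta)$, then
$$\sum_\omega\pi_\omega(\lambda)h^2(Q_\omega,P)\lesssim\eta+1/k.$$

*Proof.* Let $\epsilon=10^{-4}$ and $\rho_j=a_02^j/\sqrt k$, where $a_0$ is a large constant. Let $J$ be least with $\rho_J^2\ge2Rk$. Then $J\lesssim\ln k$ and $\rho_J^2\lesssim k$.

Consider the following random procedure. Start with $Q^{(J)}=\hat P$, and run these steps for $j=J,\dots,1$.

- Take a fixed maximal $\epsilon\rho_j$-separated subset of $B(Q^{(j)},\rho_j)$. This net has $O(1)$ elements by Lemma 1(b).
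- For each pair $Q,Q'$ in the net with $h(Q,Q')\ge\rho_j/4$, take the functional $G$ of Lemma 4. Toss $C_1j$ independent coins with heads probability $G(\lambda)$. Declare $Q$ the winner if the frequency of heads exceeds $(G(Q)+G(Q'))/2$, and $Q'$ otherwise.
- Let $Q^{(j-1)}$ be the first net point that lost no match. If there is none, let $Q^{(j-1)}=Q^{(j)}$.

Let $\omega$ be the full sequence of toss outcomes, $Q_\omega=Q^{(0)}$ the output, and $\pi_\omega(\lambda)$ the probability of $\omega$. The procedure depends on $\lambda$ only through the heads probabilities. It makes $O(J^2)$ tosses, which bounds the number of sequences. We always have $h(Q^{(0)},Q^{(j)})\le2\rho_j$, which gives claim 1.

Each $\pi_\omega$ is a product of factors $G$ and $1-G$. It therefore has size $(1,t)$ with
$$t\le C\sum_{j\ge1}j/\rho_j\le C'\sqrt k/a_0.$$
The constant $C_1$, chosen below, does not depend on $a_0$, so neither does $C'$. Taking $a_0$ large gives claim 2.

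For claim 3, let $j_0\ge0$ be least with $\epsilon\rho_{j_0}\ge\sqrt\eta$. Then $\rho_{j_0}^2\lesssim\eta+1/k$. If $\eta>k$ or $j_0\ge J$, then $k\lesssim\eta$ and claim 1 suffices. Otherwise $h(Q^{(J)},P)\le\rho_J$.

Suppose that $j>j_0$ and $h(Q^{(j)},P)\le\rho_j$. Some net point $Q^*$ is within $\epsilon\rho_j$ of $P$, and hence within $2\epsilon\rho_j$ of $\lambda$. In each match involving $Q^*$,
$$|G(\lambda)-G(Q^*)|\le32\epsilon<1/192,$$
while $G(Q^*)$ is at least $1/96$ from the threshold. For $C_1$ large, Hoeffding's inequality shows that $Q^*$ wins all its matches with probability at least $1-8^{-j}$. In that case $h(Q^{(j-1)},Q^*)<\rho_j/4$, so $h(Q^{(j-1)},P)\le\rho_{j-1}$.

If this last inequality first fails at stage $j>j_0$, the output is within $3\rho_j$ of $P$. If it fails at no such stage, the output is within $3\rho_{j_0}$. The mean squared distance is thus at most
$$9\rho_{j_0}^2+9\sum_{j\ge1}8^{-j}\rho_j^2\lesssim\eta+1/k.\qquad∎$$

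We cannot toss these coins, but Lemma 3 lets us estimate each $\pi_\omega(\lambda)$ without bias.

**Proposition 6.** There is a statistic $T(\Pi_1,\Pi_2,\Pi_3)$ such that, whenever $\|\lambda-E_0\lambda\|_q\le\eta$ and (2) holds,
$$\Big|\mathbb E_1T-\int\lambda\ln(\lambda/N)\Big|\lesssim\eta+\frac1k,\qquad\mathrm{Var}_1T\lesssim N+\eta+n^{1/4}.$$
The statistic does not depend on $\eta$.

*Proof.* If $N=0$, both the target and the statistic below vanish, so assume $N>0$. The function $P_0=|E_0\lambda|\in\mathcal M$ satisfies $\|\lambda-P_0\|_q\le\eta$. Put $P=N\bar P_0$. Lemma 1(a) gives $\|P-P_0\|_\infty\lesssim|N-\int P_0|\le\eta$. After multiplying $\eta$ by a constant, we have
$$\int P=N,\qquad h^2(P,\lambda)\le\|\lambda-P\|_q\le\eta.$$

For $Q\in\mathcal M$ let $\mathcal K(Q)=\int\lambda\ln\big(\lambda/(N\bar Q)\big)\ge0$. We claim that
$$\mathcal K(Q)+\int\lambda\ln^2(\bar P/\bar Q)\lesssim h^2(P,Q)+\eta.\tag{4}$$
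First, $\varphi(a,b)\le|a-b|(1+\ln_+(a/b))$. By Hölder's inequality,
$$\mathcal K(P)=\int\varphi(\lambda,P)\le\int|\lambda-P|\big(1+\ln_+(\lambda/N)+|\ln\bar P|\big)\lesssim\eta.$$
Here we used Lemma 1(a), and the fact that $\ln_+(\lambda/N)$ has bounded moments because $\int\lambda/N=1$.

Next, $\mathcal K(Q)=\mathcal K(P)+\int\lambda\ln(\bar P/\bar Q)$. In the two integrals involving $\ln(\bar P/\bar Q)$, replacing $\lambda$ by $P$ costs $O(\eta)$, again by Hölder's inequality and Lemma 1(a). Lemma 1(c) then bounds their sum by $CNh^2(\bar P,\bar Q)$. Finally,
$$\sqrt N\,h(\bar P,\bar Q)\le h(P,Q)+\Big|\sqrt N-\big(\textstyle\int Q\big)^{1/2}\Big|\le2h(P,Q).$$
This proves (4).

By (2), $h^2(\hat P,P)\le R(k+\eta)$ for a constant $R$. Apply Lemma 5 with this $R$. Let $\hat u$ be the normalization of $\hat P$, and put $Y_\omega=\Pi_3(\ln(\bar Q_\omega/\hat u))$. Let $\tilde Y_\omega$ be $Y_\omega$ clipped to $[-k^3,k^3]$. Define
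$$T=\Pi_3(\ln\hat u)+\sum_\omega\hat\pi_\omega(\Pi_2)\,\tilde Y_\omega.$$

*Bias.* We have $\mathbb E_1Y_\omega=\mathcal K(\hat P)-\mathcal K(Q_\omega)$. By (4), this mean and the conditional variance of $Y_\omega$ are both $O(k+\eta)$. So clipping changes the mean by at most
$$\min\big(\mathbb E_1|Y_\omega|,\ k^{-3}\mathbb E_1Y_\omega^2\big)\lesssim\min\big(k+\eta,\ k^{-3}(k+\eta)^2\big)\lesssim\eta+1/k.$$
Since $\Pi_2,\Pi_3$ are independent and $(\pi_\omega(\lambda))$ is a probability vector,
$$\mathbb E_1T=\int\lambda\ln(\lambda/N)-\sum_\omega\pi_\omega(\lambda)\mathcal K(Q_\omega)+O(\eta+1/k).$$
The sum is $O(\eta+1/k)$ by (4) and Lemma 5.

*Variance.* The first term of $T$ has conditional variance $\lambda(\ln^2\hat u)\lesssim\|\lambda\|_q\lesssim N+\eta$. By Lemmas 3 and 5, the second has conditional $L^2$ norm at most $k^3e^{C(\ln k)^2}e^{k/16}\lesssim n^{1/8}$. ∎

## 5. One cell under Hölder smoothness

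In this section $\lambda$ may differ from a polynomial by as much as $k$, yet the bias is still $O(1/k)$.

**Proposition 7.** Let $n^{-3}\le\nu\le n$. There is a statistic $T(\Pi_1,\Pi_2,\Pi_3)$ such that, whenever $\|\lambda-E_j\lambda\|_\infty\le k2^{-js_0}$ for all $j\ge0$ and (2) holds,
$$\Big|\mathbb E_1T-\int\lambda\ln(\lambda/\nu)\Big|\lesssim\frac1k,\qquad\mathrm{Var}_1T\lesssim N\big(1+\ln^2(N/\nu)\big)+n^{1/4}.$$

*Proof.* Pointwise statements about $\lambda$ hold almost everywhere.

**Step 1: an envelope.** Put $P=E_0\lambda+k$, so that $0\le\lambda\le P\le\lambda+2k$ and $\int P=N+k$. By (2), $h^2(\hat P,P)\lesssim k$. Let $\gamma=\alpha/(1+\alpha)$ and $\beta=k(1+N/k)^\gamma$. Lemma 1(a) gives
$$h^2(P+\beta,P)\le\int\min(\beta,\beta^2/P)\le\beta^{1+\alpha}\int P^{-\alpha}\lesssim k.$$
So, for a large constant $C_2$, the compact convex set
$$\mathcal C=\{Q\in\mathcal P:\ Q\ge0\text{ on }\Omega,\ h^2(Q,\hat P)\le C_2k\}$$
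contains $P+\beta$.

Let $w$ be the centroid of $\mathcal C$ in its affine hull, and let $M=1+\int w/k$. Both are functions of $\Pi_1$. If $\mathcal C$ is empty or $w$ is not strictly positive, set $T=0$; by (5) below this does not happen under our hypotheses.

Let $D=\dim\mathcal P$. The classical Minkowski–Radon inequality says that $w-(Q-w)/D\in\mathcal C$ for every $Q\in\mathcal C$. Since members of $\mathcal C$ are nonnegative, $P+\beta\le(D+1)w$. Also $h^2(w,P)\lesssim k$. Together with Lemma 1(a), these facts give
$$kM\asymp\int w\asymp N+k,\qquad\lambda\le P\lesssim w,\qquad kM^\gamma\lesssim w\lesssim kM,\qquad\int\frac{(P-w)^2}w\lesssim k.\tag{5}$$

**Step 2: linear approximations to $\lambda(x)$.** Let $K$ be the reproducing kernel of $\mathcal P$ in $L^2(dy/w(y))$. Put $\kappa_x(y)=K(x,y)/w(y)$ and $v(x)=K(x,x)$. Then
$$\int\kappa_xQ=Q(x)\quad(Q\in\mathcal P),\qquad\int\kappa_x^2w=v(x),\qquad\int v/w=D.$$
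By Cauchy–Schwarz, for every bounded function $e$,
$$\Big|\int\kappa_xe\Big|^2\le v(x)\int e^2/w.\tag{6}$$
Taking $e=1$ gives $v\gtrsim kM^\gamma$. Taking $e=P-w$ gives $|P-w|\lesssim\sqrt{kv}$. So $b=C_3\sqrt{kv}$, with $C_3$ a large constant, satisfies
$$|\lambda-w|\le b,\qquad b\gtrsim kM^{\gamma/2},\qquad\int b^2/w\lesssim k.\tag{7}$$

Fix $x$. For $j\ge0$ let $g_j=\kappa_x$ if $2^j\le M$, and $g_j=E_j(x,\cdot)$ otherwise. With $\sigma=\min(s_0,\gamma/2)$, we claim
$$|\lambda(g_j)-\lambda(x)|\lesssim b(x)2^{-j\sigma},\qquad\lambda(g_j^2)^{1/2}\lesssim2^{jd}b(x)/\sqrt k.\tag{8}$$
If $2^j\le M$, apply (6) with $e=\lambda-P$. The error is at most $Cb(x)M^{-\gamma/2}+2k\lesssim b(x)M^{-\gamma/2}$, and $\lambda(g_j^2)\lesssim v(x)$. If $2^j>M$, the error is at most $k2^{-js_0}$ by hypothesis, and $\lambda(g_j^2)\lesssim2^{jd}kM\le2^{2jd}k$. Since $b\gtrsim k$, (8) holds in both cases.

**Step 3: polynomial approximation.** In this step and the next, $w$ and $b$ denote their values at $x$. Let $y=(\lambda(x)-w)/b\in[-1,1]$. For each $m\ge2$ there is a polynomial $V_x$ of degree at most $m$, determined by $w,b,m$, whose coefficients have absolute sum at most $C^m$, and such that
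$$\Big|\varphi(\lambda(x),w)-\frac{b^2}wV_x(y)\Big|\lesssim\frac{b^2}{wm^2}.$$
If $b\le w/2$, we obtain $V_x$ by truncating the series
$$\varphi(w+by,w)=\frac{b^2}w\sum_{i\ge2}\frac{(b/w)^{i-2}(-y)^i}{i(i-1)}.$$
If $b>w/2$, put $a=w+b$ and $\theta=(w+by)/a\in[0,1]$. Then
$$\varphi(w+by,w)=a\theta\ln\theta+a\theta(\ln(a/w)-1)+w,$$
and each of $a$, $a\ln(a/w)$ and $w$ is $O(b^2/w)$. Replace $\theta\ln\theta$ by its best uniform approximation of degree $m$ on $[0,1]$. This has error $O(m^{-2})$ and coefficients bounded by $C^m$ (see [1, Appendix A] or [7]).

**Step 4: truncation across scales.** Define the affine functionals
$$y_0=(\lambda(g_0)-w)/b,\qquad y_j=\lambda(g_j-g_{j-1})/b\quad(j\ge1).$$
By (7) and (8), $|y_j|\lesssim2^{-j\sigma}$ and $\sum_jy_j=y$. Moreover, $y_j$ has size $(C2^{jd},k^{-1/2})$ at $\lambda$. Expand
$$V_x\Big(\sum_{j\ge0}y_j\zeta^j\Big)=\sum_{i\ge0}c_i\zeta^i.$$
The left side is analytic for $|\zeta|<2^\sigma$ and bounded by $C^m$ on $|\zeta|=2^{\sigma/2}$. Hence $|c_i|\le C^m2^{-i\sigma/2}$. For a large constant $C_4$, the functional $F_x=\sum_{i\le C_4m}c_i$ therefore satisfies
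$$|F_x(\lambda)-V_x(y)|\lesssim2^{-m}.$$

The coefficient of $\zeta^i$ in $(\sum_jy_j\zeta^j)^l$ is a sum of at most $2^{i+l}$ products $y_{j_1}\cdots y_{j_l}$ with $j_1+\dots+j_l=i$. Each product has size $(C^l2^{id},l/\sqrt k)$. Thus $F_x$ is admissible and has size $(C_5^m,m/\sqrt k)$ at $\lambda$, with $C_5$ independent of $m$. Take $m=\lceil ck\rceil$ with $c$ a small constant. Lemma 3 gives
$$\mathbb E_1\hat F_x(\Pi_2)^2\le C_5^{2m}e^{m^2/k}\le n^{1/8}.$$

**Step 5: the estimator.** All the objects above are measurable in $x$. Define
$$T=\Pi_3\big(1+\ln(w/\nu)\big)-\int w+\int\frac{b(x)^2}{w(x)}\hat F_x(\Pi_2)\,dx.$$
We have the identity
$$\int\lambda\ln(\lambda/\nu)=\lambda\big(1+\ln(w/\nu)\big)-\int w+\int\varphi(\lambda,w).$$
So by Steps 3 and 4 and (7), the conditional bias is at most $Cm^{-2}\int b^2/w\lesssim1/k$.

By Minkowski's inequality, the last term of $T$ has conditional $L^2$ norm $O(kn^{1/16})$. By (5) and Lemma 1(a), the first term has conditional variance at most
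$$C(N+k)\Big(1+\ln^2\frac{N+k}\nu\Big)\lesssim N\big(1+\ln^2(N/\nu)\big)+k^3.$$
These two bounds give the variance claim. ∎

## 6. Proof of the theorem

**Regularity.** The operator $E_{i+1}:L^1\to L^q$ has norm $O(2^{id(1-1/q)})$, and $E_{i+1}g-E_ig=E_{i+1}(g-E_ig)$. By the choice of $q$, for $g\in L^1(\Omega)$,
$$\|g-E_0g\|_q\lesssim\sum_{i\ge0}2^{is_0/2}\|g-E_ig\|_1.$$
In particular, $\|f\|_q\lesssim L$.

Let $g$ be $f$ or one of its dyadic histograms. Then $\int_{g>t}g\le(CL)^qt^{1-q}$. Integrating this tail bound, and using that $g\ln^2g$ is bounded where $g\le1$, gives
$$\int g\ln^2g\lesssim\ln^2L,\qquad-C\ln L\le H(f)\le0.\tag{9}$$
Thus $H(f)\in[-n,0]$ for large $n$.

**Poissonization.** We will construct an estimator with values in $[-n,0]$ from 30 independent Poisson processes of intensity $nf$. These can be generated from $31n$ observations, except on an event of probability $e^{-cn}$, on which we output $0$. Changing $n$ by a constant factor changes $\Psi_p$ by a constant factor, and the argument below uses only $2\le L\lesssim n^{2s/d}$. Auxiliary randomization can be removed by conditional expectation. So this construction suffices.

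**Estimation at one resolution.** Let $j_{\max}$ be least with $2^{j_{\max}d}\ge n^3$. For $0\le j\le j_{\max}$ put
$$S=2^{jd},\qquad\nu=n/S,\qquad\tau_j=\frac{2^{jd}}{nk}.$$
Restrict the processes to a dyadic cube $I=x_I+2^{-j}\Omega$ and rescale it to $\Omega$. The intensity becomes $\lambda_I(x)=\nu f(x_I+2^{-j}x)$, with mass $N_I=n\int_If$. Different cubes are independent, and
$$-nH(f)=\sum_I\int\lambda_I\ln(\lambda_I/\nu).$$
We define a statistic $T_I$ for each summand and analyze it when $\tau_j\ge\Psi_p$.

*Case $p=\infty$.* Let $T_I$ be the statistic of Proposition 7. The condition $\tau_j\ge\Psi_\infty$ implies $2^{j(s+d)}\ge nL/k$. Hence
$$\|\lambda_I-E_i\lambda_I\|_\infty\le\nu L2^{-(i+j)s}\le k2^{-is_0},$$
so the proposition applies.

*Case $p=1$.* Write the summand as
$$\int\lambda_I\ln(\lambda_I/N_I)+N_I\ln(N_I/\nu).$$
Estimate the first term by Proposition 6. For the second, take three further processes and replace their points by independent uniform points. They then have constant intensity $N_I$, so Proposition 7 applies. Let $T_I$ be the sum of the two statistics.

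The condition $\tau_j\ge\Psi_1$ implies $2^{j(s+d)}\ge nkL$. By the regularity bound, the numbers $\eta_I=\|\lambda_I-E_0\lambda_I\|_q$ satisfy
$$\sum_I\eta_I\lesssim n\sum_{i\ge0}2^{is_0/2}\|f-E_{i+j}f\|_1\lesssim nL2^{-js}\le S/k.$$

In both cases put $\hat H^{(j)}=-n^{-1}\sum_IT_I$. With probability at least $1-2Sn^{-10}$, all pilot estimates satisfy (2). Condition on pilot processes for which they do. The bias of $\hat H^{(j)}$ is then at most $C_6\tau_j$. By (9), its variance is at most
$$\frac C{n^2}\Big(\sum_IN_I\big(1+\ln^2(N_I/\nu)\big)+Sn^{1/4}\Big)\lesssim\frac{\ln^2L}n+\tau_jkn^{-3/4}\lesssim\Psi_p\tau_j.$$
Since $Sn^{-10}\lesssim\Psi_p/\tau_j$, Chebyshev's inequality gives, unconditionally,
$$\mathbb P\big(|\hat H^{(j)}-H(f)|>2C_6\tau_j\big)\lesssim\Psi_p/\tau_j.$$
Let $Z_j$ be the closed interval of radius $2C_6\tau_j$ around the median of five independent copies of $\hat H^{(j)}$. If $Z_j$ misses $H(f)$, at least three copies have error above $2C_6\tau_j$. Therefore
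$$\mathbb P(H(f)\notin Z_j)\lesssim(\Psi_p/\tau_j)^3\qquad\text{whenever }\tau_j\ge\Psi_p.\tag{10}$$

**Choice of resolution.** We use Lepski's method [13]. Put $Z_{j_{\max}+1}=[-n,0]$. Every $Z_j$, including this last one, has length $O(\tau_j)$. Let $\hat\jmath$ be least such that $\bigcap_{i\ge\hat\jmath}Z_i$ is nonempty, and let $\hat H_n$ be the midpoint of this intersection. This estimator uses neither $s$ nor $L$.

Let $j^*$ be least with $\tau_{j^*}\ge\Psi_p$. Since $\tau_0<\Psi_p\lesssim n$ and $\tau_{j_{\max}}\ge n^2/k$, we have $j^*\le j_{\max}$ and $\tau_{j^*}\le2^d\Psi_p$.

Let $j'\ge j^*$ be least such that $H(f)\in Z_i$ for all $i\ge j'$. Then $\hat\jmath\le j'$, so both $\hat H_n$ and $H(f)$ lie in $Z_{j'}$. If $j'=j+1>j^*$, then $H(f)\notin Z_j$. By (10),
$$\mathbb E(\hat H_n-H(f))^2\lesssim\tau_{j^*}^2+\sum_{j\ge j^*}\tau_{j+1}^2(\Psi_p/\tau_j)^3\lesssim\Psi_p^2.$$
This proves the theorem. ∎
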